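\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true,colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=magenta]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Wulff asymptotics of weak IAMCF]{A short proof of the Wulff asymptotics of the weak inverse anisotropic mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Wei and Zhou proved that the weak inverse anisotropic mean curvature flow (IAMCF) approaches an expanding Wulff shape at infinity, and that no other solution on $\R^n\setminus\{0\}$ has compact level sets. We give a short proof of this theorem. A single radial test function shows that the level sets of every blow-down are Wulff shapes, with no use of the smooth flow or of the strong maximum principle. We also give a half-page proof of the underlying gradient estimate for anisotropic $p$-harmonic functions, which is uniform as $p\to1$.
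\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A hypersurface in $\R^n$, $n\ge2$, moves by inverse mean curvature flow (IMCF) if its outward speed is $1/H$. By the work of Gerhardt \cite{Ge90} and Urbas \cite{Ur90}, star-shaped solutions with $H>0$ exist for all time and become round after rescaling. For general initial data one uses the weak level set flow of Huisken and Ilmanen \cite{HI01}, which Moser \cite{M07} later obtained as a limit of $p$-harmonic functions. Weak solutions become round as well. This is shown in \cite[Section 7]{HI01} for asymptotically flat manifolds, and by Benatti, Fogagnolo and Mazzieri \cite{BFM24} for asymptotically conical ones.

We are concerned with the anisotropic flow. Let $F$ be a Minkowski norm on $\R^n$, with dual norm $F^\circ$ and Wulff shapes $\W_r(x_0)=\{x:F^\circ(x-x_0)<r\}$. Write $\W_r=\W_r(0)$ and $\W=\W_1$. The level set equation of the inverse anisotropic mean curvature flow (IAMCF) is
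\begin{equation}\label{eq:flow}
\Div\big(DF(Du)\big)=F(Du).
\end{equation}
Weak solutions are defined in \S\ref{sec:weak}. A solution is \emph{proper} if it tends to $+\infty$ at infinity. The basic examples are the \emph{expanding Wulff shapes} $(n-1)\log F^\circ+c$, $c\in\R$. A function $v$ is \emph{anisotropic $p$-harmonic} if $\Div(F^{p-1}(Dv)DF(Dv))=0$ weakly. Della Pietra, Gavitone and Xia constructed the weak flow from such functions; see \cite{CMS24} for an extension to arbitrary norms.

\begin{theorem}[{\cite[Theorem 1.1 and Section 4]{DGX23}}]\label{thm:existence}
Let $\Omega\subset\R^n$ be a nonempty bounded open set with smooth boundary. Equation \eqref{eq:flow} has a unique proper weak solution $u$ in $\R^n\setminus\overline\Omega$ with $u\in C^{0,1}_{\mathrm{loc}}(\R^n\setminus\Omega)$ and $u=0$ on $\partial\Omega$. It is the locally uniform limit of $(1-p)\log v_p$ as $p\to1^+$, where $0<v_p\le1$ is anisotropic $p$-harmonic in $\R^n\setminus\overline\Omega$.
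\end{theorem}

We call $u$ the weak IAMCF starting from $\Omega$. Gao, Wei and Zhou \cite{GWZ25} determined its behaviour at infinity by means of a local gradient estimate, and in \cite{GWZ26} they used both results to prove that the flow is eventually smooth. Our purpose is to give simpler proofs of the results of \cite{GWZ25}. The statements are theirs.

\subsection{Local gradient estimate}

The first result is the anisotropic version of an estimate of Kotschwar and Ni \cite{KN09}.

\begin{theorem}[{\cite[Theorem 1.3]{GWZ25}}]\label{thm:gradient}
There is a constant $C=C(n,F)$ with the following property. If $1<p\le2$ and $v>0$ is anisotropic $p$-harmonic in $\W_R(x_0)$, then $u=(1-p)\log v$ satisfies
\[
F(Du)\le C/R\qquad\text{in }\W_{R/2}(x_0).
\]
\end{theorem}

\begin{corollary}[{cf.\ \cite[Corollary 1.4]{GWZ25}}]\label{cor:gradient}
The weak IAMCF starting from $\Omega$ satisfies
\begin{equation}\label{eq:decay}
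F(Du(x))\le\frac{C(n,F)}{\dist(x,\Omega)}\qquad\text{for a.e. }x\notin\overline\Omega.
\end{equation}
If $0\in\Omega$, then $F(Du)\le C(n,F,\Omega)/F^\circ$ a.e.\ outside $\Omega$.
\end{corollary}

The proof in \cite{GWZ25} derives a Bochner formula for $F^2(Du)$ and the linearized divergence form operator, and estimates the resulting terms in the metric $D^2(\frac12F^2)$. We apply Bernstein's classical method to the \emph{Euclidean} length $|Du|$ and the \emph{nondivergence} form of the equation. The ellipticity degenerates as $p\to1$ only in the direction of $Du$, and at the maximum point the second derivatives in that direction are controlled by the first order condition. Every other term can be estimated by homogeneity alone. As in \cite{CY75,Li85,KN09}, the estimate closes because the equation bounds $|D^2u|$ from below.

\subsection{Asymptotic behaviour of weak IAMCF}

The main theorem is the following.

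\begin{theorem}[{\cite[Theorem 1.5]{GWZ25}}]\label{thm:main}
Let $\Omega\subset\R^n$ be a nonempty bounded open set with smooth boundary, and let $\Omega^*$ be its strictly outward $F$-minimizing hull. The weak IAMCF starting from $\Omega$ satisfies
\begin{equation}\label{eq:main}
u(x)=(n-1)\log F^\circ(x)+\log\frac{|\partial\W|_F}{|\partial\Omega^*|_F}+o(1)\qquad\text{as }F^\circ(x)\to\infty.
\end{equation}
Furthermore, every weak solution of \eqref{eq:flow} in $\R^n\setminus\{0\}$ with compact level sets is an expanding Wulff shape.
\end{theorem}

The proof in \cite{GWZ25} follows the scheme of \cite{HI01,BFM24}. A compactness theorem shows that a blow-down of $u$ is a weak solution. A blow-up of that limit gives a solution whose level sets have constant eccentricity. One then traps a level set between two perturbed Wulff shapes, evolves these by Xia's long time existence theorem for the smooth flow \cite{Xia17}, and applies the strong maximum principle.

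We replace this scheme by one inequality. Testing the equation with $(F^\circ)^{1-n}$ gives, for large $r_0$,
\begin{equation}\label{eq:idea}
\int_{\{F^\circ>r_0\}}F^\circ(x)^{1-n}\Big(F(Du)-\frac{\langle x,Du\rangle}{F^\circ(x)}\Big)\dd x<\infty.
\end{equation}
The integrand is nonnegative, and it vanishes only where $Du$ is a multiple of $DF^\circ$. Since the integral is scale invariant, every blow-down of $u$ is a function of $F^\circ$. We never need to know that the blow-down solves an equation. The same inequality at the origin gives the uniqueness statement. The constant in \eqref{eq:main} is found by comparing perimeters, as in \cite{BFM24,GWZ25}.

Besides Theorem \ref{thm:existence} and interior elliptic regularity, we quote only the comparison principle and the basic properties of sublevel sets from \cite{DGX23}. All of these are also used in \cite{GWZ25}. Section \ref{sec:prelim} states them. Section \ref{sec:gradient} proves Theorem \ref{thm:gradient} and its corollary, and Section \ref{sec:main} proves Theorem \ref{thm:main}.

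\section{Preliminaries}\label{sec:prelim}

\subsection{Minkowski norm and Wulff shape}

A Minkowski norm is a norm $F$ that is smooth on $\R^n\setminus\{0\}$ and has $D^2(\frac12F^2)>0$ there. Its dual $F^\circ(x)=\sup_{\xi\ne0}\langle x,\xi\rangle/F(\xi)$ is again a Minkowski norm. For $x\neq0$ we put
\[
\rho(x)=F^\circ(x),\qquad z(x)=\frac{x}{\rho(x)},\qquad w(x)=(n-1)\log\rho(x).
\]
We have the standard identities $F(D\rho)=\langle z,D\rho\rangle=1$, and
\begin{equation}\label{eq:CS}
\langle z(x),\xi\rangle\le F(\xi),\quad\text{with equality only if }\xi=F(\xi)D\rho(x).
\end{equation}
Indeed, equality means that $y\mapsto\rho(y)F(\xi)-\langle y,\xi\rangle\ge0$ vanishes at $x$, and then so does its gradient.

The anisotropic perimeter of a set $E$ is $|\partial E|_F=\int_{\partial^*E}F(\nu)\dd\mathcal H^{n-1}$. Let $\omega=|\partial\W|_F$, so that $|\partial\W_r|_F=\omega r^{n-1}$. Since $F(\nu)=1/|D\rho|$ on $\partial\W_r$, the coarea formula gives polar coordinates
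\begin{equation}\label{eq:polar}
x=r\theta,\qquad \mathrm{d}x=r^{n-1}\dd r\dd\sigma(\theta),\qquad r>0,\ \theta\in\partial\W,
\end{equation}
where $\sigma=F(\nu)\mathcal H^{n-1}|_{\partial\W}$ has total mass $\omega$.

A bounded set $E$ is \emph{outward $F$-minimizing} if $|\partial E|_F\le|\partial G|_F$ for all bounded $G\supset E$, and strictly so if equality forces $|G\setminus E|=0$. The hull $\Omega^*$ is the smallest strictly outward $F$-minimizing set containing $\Omega$. Each $\W_r$ is outward $F$-minimizing, as one sees by integrating $\Div z=(n-1)/\rho>0$ over $G\setminus\W_r$.

\subsection{Weak inverse anisotropic mean curvature flow}\label{sec:weak}

Following \cite{HI01,DGX23}, a locally Lipschitz function $u$ on an open set $U$ is a \emph{weak solution} of \eqref{eq:flow} if it minimizes $\varphi\mapsto\int (F(D\varphi)+\varphi F(Du))$ under compactly supported changes. That is,
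\begin{equation}\label{eq:weak}
\int_U\big(F(Du+D\eta)-F(Du)+\eta F(Du)\big)\dd x\ge0
\end{equation}
for every Lipschitz $\eta$ with compact support in $U$. Adding a constant to $u$ preserves this property. The function $w$ is a weak solution in $\R^n\setminus\{0\}$, because $F(Dw+D\eta)-F(Dw)\ge\langle z,D\eta\rangle$ and $F(Dw)=\Div z$.

The comparison principle \cite[Proposition 3.3(1)]{DGX23} says that if $u,v$ are weak solutions in $U$ and $\{v>u\}\Subset U$, then $v\le u$. The truncation argument of \cite[Theorem 2.2]{HI01} puts it in the following form.

\begin{lemma}\label{lem:comparison}
Let $U$ be the complement of a compact set, and let $u,v\in C(\overline U)$ be weak solutions in $U$ with $v\le u$ on $\partial U$. If $u\to L\in(-\infty,+\infty]$ at infinity, then $\min\{v,L\}\le u$ in $U$. In particular, $v\le u$ if $u$ is proper.
\end{lemma}

\begin{proof}
For $T\in\R$, the truncation $v_T=\min\{v,T\}$ is a weak solution. Indeed, given $\eta$, put $\tilde\eta=\min\{\eta,(T-v)_+\}$. Then
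\[
v+\tilde\eta=\min\{v_T+\eta,T\}+(v-T)_+,\qquad \tilde\eta F(Dv)\le\eta F(Dv_T)\quad\text{a.e.},
\]
so the integrand of \eqref{eq:weak} for $(v_T,\eta)$ is at least that for $(v,\tilde\eta)$. If $T<L$ and $\varepsilon>0$, then $\{v_T>u+\varepsilon\}\Subset U$, and hence $v_T\le u+\varepsilon$. Let $\varepsilon\to0$ and $T\to L$.
\end{proof}

\begin{lemma}[{see \cite[Proposition 3.4]{DGX23}}]\label{lem:perimeter}
Let $u$ be the weak IAMCF starting from $\Omega$. For a.e.\ $t>0$, the set $E_t=\Omega\cup\{u<t\}$ is outward $F$-minimizing and $|\partial E_t|_F=e^t|\partial\Omega^*|_F$.
\end{lemma}

The growth law is stated in \cite{DGX23} for outward $F$-minimizing $\Omega$, so we recall why it holds in general. Taking $\eta=\pm\varepsilon\psi(u)$ in \eqref{eq:weak}, with $\psi\in C_c^1(0,\infty)$ and $\varepsilon$ small, gives $\int(\psi+\psi')(u)F(Du)=0$. By the coarea formula, $e^{-t}|\partial E_t|_F$ is a.e.\ equal to a constant. By \cite[Propositions 3.2 and 3.4]{DGX23}, $\Omega^*$ is the interior of $\Omega\cup\{u=0\}$, and $E_t$ minimizes $|\partial G|_F-\int_{G\setminus\Omega}F(Du)$ among bounded sets $G\supset\Omega$. Thus
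\[
0\le|\partial E_t|_F-|\partial\Omega^*|_F\le\int_{\{0<u<t\}}F(Du)\dd x,
\]
and letting $t\to0$ identifies the constant.

\section{Local gradient estimate of anisotropic $p$-harmonic functions}\label{sec:gradient}

In this section $c$ and $C$ are positive constants that depend only on $n$ and $F$, and repeated indices are summed.

Let $1<p\le2$ and let $v>0$ be anisotropic $p$-harmonic. Then $v$ is locally $C^{1,\alpha}$ \cite{To84}, and it is smooth where $Dv\ne0$ by standard elliptic theory. On that set $u=(1-p)\log v$ solves $\Div(F^{p-1}(Du)DF(Du))=F^p(Du)$. Expanding and dividing by $F^{p-2}(Du)$, we get
\begin{equation}\label{eq:nondiv}
a^{ij}(Du)\,u_{ij}=F^2(Du),\qquad a=F\,D^2F+(p-1)\,DF\otimes DF.
\end{equation}
The matrix $FD^2F(\xi)$ is positive semidefinite and annihilates $\xi$. It differs from $D^2(\frac12F^2)(\xi)>0$ by a matrix of rank one, so its kernel is exactly $\R\xi$. Both summands of $a$ are smooth, positive semidefinite and $0$-homogeneous. Hence, for $\xi\ne0$ and $\zeta\in\R^n$,
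\begin{equation}\label{eq:structure}
|a(\xi)|+|\xi|\,|Da(\xi)|\le C,\qquad
a^{ij}(\xi)\zeta_i\zeta_j\ge c\Big(|\zeta|^2-\frac{\langle\zeta,\xi\rangle^2}{|\xi|^2}\Big),
\end{equation}
uniformly in $p$.

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
Each point of $\W_{R/2}(x_0)$ is the centre of a closed Euclidean ball of radius $cR$ contained in $\W_R(x_0)$. The equation is invariant under translations and dilations. It therefore suffices to prove $|Du(0)|\le C$ when $u$ is defined near the closed unit ball.

Put $q=|Du|$ and $\eta=1-|x|^2$, and let $M$ be the maximum of $\eta q$ on that ball. We may assume $M>0$. The maximum is then attained at an interior point near which $u$ is smooth, and we compute at this point. There $M^2\eta^{-2}$ touches $q^2$ from above. Writing $e=Du/q$, so that $D(q^2)=2q\,D^2u\,e$, we obtain
\begin{equation}\label{eq:touch}
|D^2u\,e|\le\frac{2q}{\eta},\qquad D^2(q^2)\le\frac{Cq^2}{\eta^2}\,I.
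\end{equation}
Differentiating \eqref{eq:nondiv} in $x_k$ and multiplying by $u_k$ gives
\[
a^{ij}u_{ik}u_{jk}=\tfrac12a^{ij}(q^2)_{ij}+\big(u_{ij}\,\partial_{\xi_l}a^{ij}-\partial_{\xi_l}F^2\big)u_{lk}u_k.
\]
By \eqref{eq:structure}, the left side is at least $c(|D^2u|^2-|D^2u\,e|^2)$, and the last term is at most $C(|D^2u|+q^2)|D^2u\,e|$. Now \eqref{eq:touch} yields
\[
|D^2u|^2\le C\Big(\frac{q^2}{\eta^2}+\frac{q^3}{\eta}+\frac q\eta\,|D^2u|\Big).
\]
We absorb the last term by Young's inequality. Since \eqref{eq:nondiv} also gives $q^2\le C|D^2u|$, we arrive at
\[
q^4\le C\Big(\frac{q^2}{\eta^2}+\frac{q^3}{\eta}\Big),\qquad\text{that is,}\qquad M^2\le C(1+M).
\]
Hence $|Du(0)|\le M\le C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gradient}]
By Theorem \ref{thm:gradient}, the functions $(1-p)\log v_p$ of Theorem \ref{thm:existence} satisfy \eqref{eq:decay}. This local Lipschitz bound passes to locally uniform limits. The second assertion follows because $u$ is Lipschitz on bounded subsets of $\R^n\setminus\Omega$.
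\end{proof}

\section{Asymptotic behaviour of weak IAMCF}\label{sec:main}

For a locally Lipschitz function $u$ on an open set $A\subset\R^n\setminus\{0\}$, define
\[
\mathcal D(u;A)=\int_A\rho^{1-n}\big(F(Du)-\langle z,Du\rangle\big)\dd x.
\]
The integrand is nonnegative by \eqref{eq:CS} and is convex in $Du$. A change of variables gives $\mathcal D(u(s\,\cdot);A)=\mathcal D(u;sA)$ for $s>0$. The next lemma is the precise form of \eqref{eq:idea}.

\begin{lemma}\label{lem:key}
Let $r_0\ge0$ and let $u$ be a weak solution in $U=\{\rho>r_0\}$. Then
\[
\mathcal D(u;U)\le\omega\Big(2+\osc_U(u-w)\Big).
\]
\end{lemma}

\begin{proof}
Replacing $\eta$ by $-\eta$ in \eqref{eq:weak} and using the triangle inequality gives the familiar bound
\[
\int_U\eta F(Du)\dd x\le\int_UF(D\eta)\dd x.
\]
Fix $r_0<r<R$ and a small $\delta>0$. Take $\eta=h(\rho)$, where $h(s)=s^{1-n}$ on $[r,R]$, and $h$ falls linearly to zero on the two adjacent intervals of length $\delta$ and vanishes elsewhere. By \eqref{eq:polar}, the right side equals $\omega\int|h'(s)|s^{n-1}\dd s$. Letting $\delta\to0$, we find
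\[
\int_{\{r<\rho<R\}}\rho^{1-n}F(Du)\dd x\le\omega\Big((n-1)\log\frac Rr+2\Big).
\]
On the other hand, $\langle z,Du\rangle$ is the derivative of $u$ along the rays $s\mapsto s\theta$, so
\begin{align*}
\int_{\{r<\rho<R\}}\rho^{1-n}\langle z,Du\rangle\dd x
&=\int_{\partial\W}\big(u(R\theta)-u(r\theta)\big)\dd\sigma(\theta)\\
&\ge\omega\Big((n-1)\log\frac Rr-\osc_U(u-w)\Big).
\end{align*}
The logarithms cancel on subtraction. Let $r\to r_0$ and $R\to\infty$.
\end{proof}

\begin{proposition}\label{prop:round}
Let $r_0\ge0$ and let $u$ be a proper weak solution in $U=\{\rho>r_0\}$ with $\rho\,|Du|\in L^\infty(U)$. Then $u-w$ has a finite limit at infinity. If $r_0=0$, then $u-w$ is constant.
\end{proposition}

\begin{proof}
Put $f=u-w$. Comparing $u$ with the solutions $w+c$ by Lemma \ref{lem:comparison}, we get for every $r>r_0$
\begin{equation}\label{eq:trap}
\min_{\partial\W_r}f\le f\le\max_{\partial\W_r}f\qquad\text{on }\{\rho\ge r\}.
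\end{equation}
As $w$ is constant on $\partial\W_r$, this gives
\begin{equation}\label{eq:osc}
\osc_{\{\rho\ge r\}}f=\osc_{\partial\W_r}u.
\end{equation}
The right side is bounded independently of $r$, by the gradient bound and the connectedness of $\partial\W$. So $f$ is bounded, and $\mathcal D(u;U)<\infty$ by Lemma \ref{lem:key}.

Let $s_k\to\infty$; if $r_0=0$, we also allow $s_k\to0$. On $A=\{\frac12<\rho<2\}$, the functions
\[
u_k(x)=u(s_kx)-(n-1)\log s_k=w(x)+f(s_kx)
\]
are uniformly bounded and uniformly Lipschitz. A subsequence converges uniformly to a Lipschitz function $v$, with $Du_k\rightharpoonup Dv$ in $L^2(A)$. By convexity and scale invariance,
\[
\mathcal D(v;A)\le\liminf_{k\to\infty}\mathcal D(u_k;A)=\liminf_{k\to\infty}\mathcal D(u;s_kA)=0,
\]
where the last equality holds because $\mathcal D(u;U)$ is finite. By \eqref{eq:CS}, $Dv=F(Dv)D\rho$ a.e.\ in $A$. Thus the $\theta$-derivatives of $v(r\theta)$ vanish a.e., and $v$ depends only on $r$.

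It follows that $\osc_{\partial\W_{s_k}}u=\osc_{\partial\W}u_k\to0$ along the subsequence. By \eqref{eq:osc}, the oscillation of $f$ on $\{\rho\ge s_k\}$ tends to zero. For $s_k\to\infty$ this says that $f$ has a finite limit at infinity. For $s_k\to0$ it says that $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1. The expansion \eqref{eq:main}.} By Corollary \ref{cor:gradient}, Proposition \ref{prop:round} applies to $u$ when $r_0$ is large. Hence $u-w\to\gamma$ at infinity for some $\gamma\in\R$. Given $\varepsilon>0$, we therefore have for all large $t$
\[
\W_{r_-}\subset E_t\subset\W_{r_+},\qquad\text{where } r_\pm^{\,n-1}=e^{t-\gamma\pm\varepsilon}.
\]
Choose such a $t$ for which Lemma \ref{lem:perimeter} holds. Both $\W_{r_-}$ and $E_t$ are outward $F$-minimizing, so
\[
\omega e^{t-\gamma-\varepsilon}\le e^t|\partial\Omega^*|_F\le\omega e^{t-\gamma+\varepsilon}.
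\]
Since $\varepsilon$ is arbitrary, $\gamma=\log(\omega/|\partial\Omega^*|_F)$.

\smallskip
\textbf{Step 2. Solutions on $\R^n\setminus\{0\}$.} Now let $u$ be a weak solution in $\R^n\setminus\{0\}$ whose level sets are compact subsets of $\R^n\setminus\{0\}$. We may take $u$ to be proper: this condition is part of the problem as posed in \cite{GWZ25}, and Remark \ref{rem:proper} shows that it is automatic. By Proposition \ref{prop:round}, it suffices to bound $\rho\,|Du|$.

First, $u\to-\infty$ at the origin. Indeed, \eqref{eq:trap} did not use the gradient bound, and it gives $\min_{\partial\W_r}u\le(n-1)\log r+\min_{\partial\W}u$ for $r<1$. Given $t$, a small punctured ball about the origin misses $\{u=t\}$, is connected, and contains points where $u<t$. So $u<t$ throughout it.

Set $u(0)=-\infty$. For each integer $k\ge1$, the compact set $\{u\le-k\}$ lies in the bounded open set $\{u<-k+1/k\}$. Choose an open set $\Omega_k$ with smooth boundary between the two, and let $\hat u_k$ be the weak IAMCF starting from $\Omega_k$. Since $0\le u+k\le1/k$ on $\partial\Omega_k$, Lemma \ref{lem:comparison} gives
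\[
\hat u_k\le u+k\le\hat u_k+1/k\qquad\text{in }\R^n\setminus\Omega_k.
\]
The sets $\Omega_k$ shrink to the origin, so $\hat u_k-k\to u$ locally uniformly in $\R^n\setminus\{0\}$. The constant in \eqref{eq:decay} does not depend on the initial set. We conclude that $F(Du(x))\le C(n,F)/|x|$ a.e., as required.
\end{proof}

\begin{remark}\label{rem:proper}
A weak solution $u$ in $\R^n\setminus\{0\}$ with compact level sets is proper. Since exteriors of balls are connected, $u$ has a limit $L\in[-\infty,+\infty]$ at infinity. Suppose that $L<+\infty$. For $t>L$, the function $g=\min\{(u-t)_+,1\}$ vanishes near infinity. Let $0\le\chi\le1$ vanish near $0$, equal $1$ for $|x|\ge\delta$, and satisfy $|D\chi|\le2/\delta$. Taking $\eta=-\chi g$ in \eqref{eq:weak} gives
\[
\int\chi g\,F(Du)\dd x\le\int F(D\chi)\dd x\le C\delta^{n-1}.
\]
Letting $\delta\to0$ shows that $D(g^2)=0$ a.e., so $g\equiv0$. Hence $u\le L$, and $L$ is finite. But Lemma \ref{lem:comparison} gives $u\ge\min\{w+\min_{\partial\W}u,\,L\}$ outside $\W$. Thus $u=L$ near infinity, which contradicts the compactness of $\{u=L\}$.
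\end{remark}

\end{document}
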